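\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[Critical points of the second eigenfunction]{An elementary count of the critical points of the second eigenfunction in long convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Regibus and Grossi showed that the second Dirichlet eigenfunction of a convex planar domain of large eccentricity has exactly two critical points, both nondegenerate. We give a short proof by comparison with explicit trigonometric solutions. Its starting point is the same, the bound of Grieser and Jerison on the width of the nodal line. The asymptotic analysis and the degree argument are replaced by the maximum principle and the Jordan curve theorem. No regularity or curvature of the boundary is needed.
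\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Om\subset\R^2$ be a bounded convex domain and let $u$ solve
\[
\begin{cases}
-\Delta u=f(u)&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\]
When $u$ is positive, the convexity of $\Om$ often forces it to have a single critical point. For the torsion function this goes back to Makar-Limanov~\cite{ml}, and for the first eigenfunction to~\cite{bl,app}. Cabr\'e and Chanillo~\cite{cc} proved it for semi-stable solutions in smooth domains whose boundary has positive curvature, and the curvature was allowed to vanish in~\cite{dgm}.

Much less is known when $u$ changes sign. The basic example is the second eigenfunction,
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=\lambda_2u&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Its nodal line meets the boundary at two points, by the theorems of Melas~\cite{m} and Alessandrini~\cite{a2}. One may then ask whether each of the two nodal domains contains just one critical point (see~\cite{k} for a recent application of this property to Neumann domains).

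An answer is available when the eccentricity of $\Om$, the ratio of its diameter to its inradius, is large. Following Jerison~\cite{j} and Grieser and Jerison~\cite{gj}, we choose coordinates and scale in which the shortest projection of the domain is the one on the $y$-axis and equals $(0,1)$. The length $N$ of the projection on the $x$-axis is then comparable to the eccentricity. We write $\Om_N$ for any bounded convex domain in this position, and $u_N$ for any nontrivial solution of~\eqref{pb} in $\Om_N$.

\begin{thm}[{\cite[Theorem 1]{gj}}]\label{nodal}
There is an absolute constant $C_0$ such that, after a horizontal translation of $\Om_N$, every zero $(x,y)\in\Om_N$ of $u_N$ satisfies $|x|<C_0/N$.
\end{thm}

We fix this translation once and for all. Our purpose is a simple proof of the main theorem of De Regibus and Grossi~\cite[Theorem 1.2]{dg}, in the following form.

\begin{thm}\label{main}
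There is an absolute constant $N_0$ such that, for $N\ge N_0$, the eigenfunction $u_N$ has exactly two critical points in $\Om_N$: a nondegenerate maximum point $P_N$ and a nondegenerate minimum point $Q_N$. Moreover $|P_N|,|Q_N|\to+\infty$ as $N\to+\infty$, uniformly with respect to the shape of $\Om_N$.
\end{thm}

The proof in~\cite{dg} combines Theorem~\ref{nodal} with several finer estimates from~\cite{gj} to show that a multiple of $u_N$ converges to $x\sin(\pi y)$, locally in $C^2$ up to the boundary. It then describes the nodal sets of all the directional derivatives of $u_N$, and computes the degree of an auxiliary vector field using the index formulas of~\cite{dgm}. Along the way it assumes that the boundary has positive curvature and converges in $C^\infty_{loc}$ to the boundary of the strip. We need none of these steps and neither assumption. Theorem~\ref{nodal} is the only result beyond textbook material that we quote, and we use only that the zeros lie in $\{|x|<1\}$.

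The idea is as follows. Put $k=\sqrt{\lambda_2}$, let $p$ be a critical point with $u_N(p)>0$, and let $t$ be the signed distance from a line through $p$. The function $u_N-u_N(p)\cos kt$ solves the same equation as $u_N$ and vanishes at $p$ together with its gradient. Each sector at $p$ in which it is positive must continue to a side of the strip $\{|t|<\pi/2k\}$, and by convexity each side has room for only one. This gives nondegeneracy if the line is taken along a null direction of the Hessian, and uniqueness if it is taken through two critical points. The one obstacle is that a side of the strip might cross the nodal line several times. We avoid it by cutting the domain near the nodal line, where the gradient of $u_N$ is small.

Comparing with a one-dimensional solution and counting sectors is a classical device, due to Chen and Huang~\cite{ch}; see Sakaguchi~\cite{s} and Deng, Liu and Tian~\cite{dlt} for its application to the uniqueness of critical points. Miyamoto~\cite{mi} used a similar comparison, with a Bessel function, for Neumann eigenfunctions. Lemma~\ref{sectors} below is a version of the standard counting argument (see~\cite{hw,a1}). What we add is the way of running this comparison for a function that changes sign.

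Section~\ref{sec2} contains the elementary tools. In Section~\ref{sec3} we show that near the nodal line $u_N$ has no critical points and a small gradient. Section~\ref{sec4} contains the comparison in strips and the proof of Theorem~\ref{main}.

\section{Preliminary results}\label{sec2}

From now on we write $\Om$ and $u$ for $\Om_N$ and $u_N$, and we denote by $(a,b)$ the projection of $\Om$ on the $x$-axis. The coordinates of a point $p$ are $(x_p,y_p)$. By a \emph{solution} we mean a solution of $\Delta v+k^2v=0$, where $k=\sqrt{\lambda_2}$. Recall that solutions are real analytic and that $u$ is continuous in $\overline\Om$. All limits, and all thresholds implicit in ``$N$ large'', are uniform with respect to the shape of $\Om$.

\begin{lemma}\label{basic}
We have $k>\pi$, and $k\to\pi$, $a\to-\infty$, $b\to+\infty$ as $N\to+\infty$. For $N$ large, after replacing $u$ by $-u$ if necessary,
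\begin{equation}\label{sign}
u>0\ \text{ in }\Om\cap\{x\ge1\},\qquad u<0\ \text{ in }\Om\cap\{x\le-1\}.
\end{equation}
\end{lemma}

\begin{proof}
All projections of $\Om$ have length at least $1$, so the convex set $\overline\Om-\overline\Om$ contains the closed unit disc. Thus $\overline\Om$ contains a vertical segment of length $1$, and hence a triangle with this base and height $N/2$. For $0<\eta<1$ the triangle contains a rectangle with sides $1-\eta$ and $\eta N/2$. Taking $\eta=N^{-1/2}$, domain monotonicity gives $k^2\le\pi^2+o(1)$.

The positive and the negative part of $u$ both have Rayleigh quotient $k^2$. So if $\{u>0\}$ or $\{u<0\}$ lies in a vertical strip of width $L$, then
\begin{equation}\label{length}
k^2\ge\pi^2+\pi^2/L^2.
\end{equation}
Hence $k>\pi$ and $k\to\pi$, and for $N$ large neither set lies in $\{|x|<1\}$. By Theorem~\ref{nodal}, $u$ has constant sign on each of the two convex sets in~\eqref{sign}, so these signs are opposite. Finally, \eqref{length} applies with $L=b+1$ and with $L=1-a$, and both numbers must diverge.
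\end{proof}

We always take $N$ so large that~\eqref{sign} holds and $k\le4$. The next estimate is the usual one for convex domains.

\begin{lemma}\label{grad}
There is an absolute constant $C$ such that, if $z\in\Om$ and $|u|\le M$ in $\Om\cap B_1(z)$, then $|\nabla u(z)|\le CM$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from $z$ to $\partial\Om$. Since $|\Delta u|\le16M$ in $\Om\cap B_1(z)$, the interior gradient estimate \cite[Theorem 3.9]{gt} settles the case $d\ge1/4$. Otherwise let $z_0\in\partial\Om$ be a point nearest to $z$, and let $\tau(\zeta)$ be the distance of $\zeta$ from a supporting line at $z_0$. In $\Om\cap B_{1/2}(z_0)$ the function
\[
h(\zeta)=M\big(4|\zeta-z_0|^2+16\tau(1-\tau)\big)
\]
satisfies $\Delta h=-16M$, and $h\ge|u|$ on the boundary. Hence $|u|\le h\le18M|\zeta-z_0|$ there. In particular $|u|\le36Md$ in $B_d(z)$, and the interior estimate in this disc gives the claim.
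\end{proof}

Call a convex open set $K$ \emph{narrow} if it lies in a rectangle whose first Dirichlet eigenvalue exceeds $k^2$. A larger rectangle then has first eigenvalue $k^2$, and its first eigenfunction is a solution which is positive on $\overline K$. Dividing by it, we get the maximum principle in every open set $D\subset K$: a solution which is continuous in $\overline D$ and nonnegative on $\partial D$ is nonnegative in $D$.

\begin{lemma}\label{sectors}
Let $K$ be narrow and let $v\in C(\overline K)$ be a nontrivial solution in $K$, vanishing to order $n\ge2$ at $p\in K$. Set
\[
X:=\{z\in\overline K: v(z)\ge0\}\setminus\{p\}.
\]
Then there are $n$ paths from $p$ to $\partial K$ which, apart from their initial point, lie in $\{v>0\}$ and in $n$ different path components of $X$.
\end{lemma}

\begin{proof}
The leading Taylor term of $v$ at $p$ is a homogeneous harmonic polynomial of degree $n$. So there are $2n$ short segments issuing from $p$ on which, apart from $p$, the function $v$ is alternately positive and negative. By the maximum principle, the component of $K\cap\{v>0\}$ that contains a positive segment has a boundary point on $\partial K$ at which $v>0$. As $K$ is convex, the segment can be continued to this point within $\{v>0\}$.

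Suppose that two positive segments were joined by a path in $X$. From the path and the two segments we extract a Jordan curve in $X\cup\{p\}$ which coincides with the two segments near $p$. The region it bounds lies in $K$ by convexity, so $v\ge0$ in this region by the maximum principle. But near $p$ the region is one of the two angles between the segments, and each of these angles contains a negative segment.
\end{proof}

\section{The behavior of $u_N$ near the nodal line}\label{sec3}

Both results of this section come from a comparison with a product of trigonometric functions.

\begin{prop}\label{far}
Let $R>0$. For $N$ large, depending on $R$, the function $u$ has no critical point in $\Om\cap\{|x|\le R\}$.
\end{prop}

\begin{proof}
Let $p$ be such a point. By reflection we may assume that $y_p\le1/2$. For $j=1,2,3$ put
\[
\alpha_j:=\frac{\pi}{2(R+j)},\qquad\beta_j:=\sqrt{k^2-\alpha_j^2}.
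\]
By Lemma~\ref{basic} the numbers $\beta_j$ tend to three different limits in $(0,\pi)$. So for $N$ large the only zero of $\cos\beta_j(y-y_p)$ that can lie in $[0,1]$ is $y_p+\pi/2\beta_j$.

The upper and the lower boundary of $\Om$ are the graphs of a concave and of a convex function from $(a,b)$ to $[0,1]$. Since $a\to-\infty$ and $b\to+\infty$, their oscillation over $\{|x|\le2R+3\}$ tends to $0$. Hence, in this range and for $N$ large, each graph meets at most one of the three lines $\{y=y_p+\pi/2\beta_j\}$. Fix a $j$ whose line meets neither, and set
\[
K:=\Om\cap\{|x-x_p|<R+j\},\qquad v:=u-u(p)\cos\alpha_j(x-x_p)\cos\beta_j(y-y_p).
\]
The set $K$ is narrow because $\pi^2+\alpha_j^2>k^2$, and $v$ is a solution with $v(p)=0$ and $\nabla v(p)=0$.

On the two vertical sides of $K$ we have $v=u$. By~\eqref{sign}, $v$ is therefore positive inside the right side and negative inside the left side. By the choice of $j$, it does not change sign along the upper arc of $\partial K$, nor along the lower one. The right side, together with those arcs on which $v\ge0$, is thus a path-connected subset of $X$ containing all the points of $\partial K$ where $v>0$. This contradicts Lemma~\ref{sectors}.
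\end{proof}

\begin{prop}\label{small}
There is an absolute constant $R_0\ge5$ such that, for $N$ large,
\[
|\nabla u|\le m\quad\text{on }\Om\cap\{x=2\},\qquad\text{where }m:=\max_{\overline\Om\cap\{x\le R_0\}}u>0.
\]
\end{prop}

\begin{proof}
Take $R_0=\max\{5,2\pi C^2\}$, with $C$ as in Lemma~\ref{grad}. By that lemma and~\eqref{sign}, $|\nabla u|\le Cm$ on $\Om\cap\{x=R_0-1\}$. Therefore on this segment
\[
u\le Cm\min\{y,1-y\}\le Cm\sin\pi y.
\]
Put $\alpha=\pi/2R_0$ and $\beta=\sqrt{k^2-\alpha^2}$. For $N$ large we have $\beta<\pi$, so the set $\Om\cap\{-1<x<R_0-1\}$ is narrow and $\cos\beta(y-\frac12)\ge\sin\pi y$ for $0\le y\le 1$. The inequality
\[
u\le Cm\,\sin\alpha(x+1)\,\cos\beta\big(y-\tfrac12\big)
\]
then holds on the boundary of this set, and hence inside. In particular $0<u\le4\alpha Cm$ in $\Om\cap\{1<x<3\}$. A second application of Lemma~\ref{grad} gives $|\nabla u|\le4\alpha C^2m\le m$ on $\Om\cap\{x=2\}$.
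\end{proof}

\section{The comparison argument}\label{sec4}

Let $N$ be so large that Proposition~\ref{small} holds and that Proposition~\ref{far} holds with $R=R_0+1$. In this section we consider only critical points $p$ with $x_p>0$. They all satisfy $x_p>R_0+1$ and $u(p)>0$.

Given a line through such a point $p$, called the \emph{axis}, let $t$ be the signed distance from it and set
\[
S:=\{|t|<\pi/2k\},\qquad K:=\Om\cap S\cap\{x>2\},\qquad v:=u-u(p)\cos kt.
\]
The set $K$ is narrow, being a bounded convex subset of a strip of width $\pi/k$. The solution $v$ vanishes at $p$ together with its gradient. It is nontrivial, for otherwise $u$ would equal $u(p)$ along the axis up to $\partial\Om$. So Lemma~\ref{sectors} applies. The part of $\partial K$ inside $\Om$ consists of the three segments, possibly empty,
\[
\ell_\pm:=\Om\cap\{t=\pm\pi/2k,\ x\ge2\},\qquad I:=\Om\cap S\cap\{x=2\},
\]
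and we have
\begin{equation}\label{bdry}
v=u>0\ \text{ on }\ell_+\cup\ell_-,\qquad v\le0\ \text{ on }\partial K\cap\partial\Om.
\end{equation}
Note that $\pi/2k<1/2$, so $I$ is empty when the axis is vertical.

\begin{lemma}\label{strip}
Assume that $u(p)\ge m$ or that $I=\emptyset$. Then
\begin{enumerate}
\item[(i)] $v$ vanishes at $p$ to order exactly $2$;
\item[(ii)] $p$ is joined to each of $\ell_+$ and $\ell_-$ by a path in $\overline K$ on which $v>0$ except at $p$;
\item[(iii)] no path in $X=\{z\in\overline K:v(z)\ge0\}\setminus\{p\}$ joins $\ell_+$ to $\ell_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{bdry}, the $n\ge2$ paths of Lemma~\ref{sectors} end on $\ell_+\cup\ell_-\cup I$. We claim that a path ending on $I$ can be continued to $\ell_+\cup\ell_-$ within $\{v>0\}$.

In this case $I\ne\emptyset$, so $u(p)\ge m$. Write $t=\nu_1(x-x_p)+\nu_2(y-y_p)$ with $\nu_1^2+\nu_2^2=1$. At a point of $I$ we have $|t|<1/2$, $|y-y_p|<1$ and $|x-x_p|>3$. Hence $|\nu_1|\le1/2$ and $|\nu_2|\ge\sqrt3/2$. By Proposition~\ref{small}, $|u_y|\le m$ on the segment $\Om\cap\{x=2\}$, and so $u\le m/2$ there. At any point of $I$ where $v>0$ we thus have $\cos kt<1/2$, and
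\[
\big|\partial_y\big(u(p)\cos kt\big)\big|=u(p)\,k\,|\nu_2|\,|\sin kt|\ge\tfrac34\pi m>|u_y|.
\]
Therefore, starting from such a point and moving along $I$ away from the axis, $v$ increases until we reach the endpoint of $I$. By~\eqref{bdry} this endpoint is not on $\partial\Om$, so it belongs to $\ell_+\cup\ell_-$. This proves the claim.

Each of $\ell_+$ and $\ell_-$ is a path-connected subset of $X$, while the $n$ paths lie in different path components of $X$. So $n=2$, one path ends on $\ell_+$, the other ends on $\ell_-$, and these two segments lie in different components.
\end{proof}

\begin{prop}\label{unique}
The function $u$ has exactly one critical point in $\Om\cap\{x>0\}$, and it is a nondegenerate maximum point.
\end{prop}

\begin{proof}
Let $P$ be a point where $u$ attains its maximum over $\overline\Om$. Then $u(P)\ge m>0$, and $x_P>R_0+1$ by~\eqref{sign} and Proposition~\ref{far}. So Lemma~\ref{strip} applies to $P$ with any axis.

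\smallskip
\emph{Step 1: $P$ is nondegenerate.}
Otherwise take the axis along a null direction of the Hessian of $u$ at $P$. Then the only nonzero entry of this Hessian is $u_{tt}(P)=\Delta u(P)=-k^2u(P)$. So $u-u(P)\cos kt$ vanishes at $P$ to order at least $3$, contrary to Lemma~\ref{strip}(i).

For the next steps, note that for any axis through $P$ Lemma~\ref{strip}(ii) provides a path $\Gamma\subset\overline K$ from $\ell_-$ to $\ell_+$, passing through $P$, such that
\begin{equation}\label{gamma}
u>u(P)\cos kt\quad\text{on }\Gamma\setminus\{P\}.
\end{equation}
Since $u\le u(P)$, this path meets the axis only at $P$.

\smallskip
\emph{Step 2: any other critical point $p$ satisfies $u(p)<m$ and $x_p<x_P$.}
Take as axis the line through $p$ and $P$, and let $v=u-u(p)\cos kt$. We have $p\notin\Gamma$, and $v\ge0$ on $\Gamma$ by~\eqref{gamma}. So $\Gamma$ joins $\ell_-$ to $\ell_+$ in $X$. By Lemma~\ref{strip}(iii), applied to $p$, this forces $u(p)<m$ and $I\ne\emptyset$. In particular the axis is not vertical.

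By Lemma~\ref{sectors}, one of the paths issuing from $p$ avoids the path component of $X$ containing $\ell_-\cup\Gamma\cup\ell_+$. This path misses $\Gamma$ and, by~\eqref{bdry}, ends on $I$. Continue it to the left by a half-line parallel to the axis, which misses $\Gamma$ because $\Gamma\subset\{x\ge2\}$. If $x_p>x_P$, the half of the axis to the right of $p$ misses $\Gamma$ too. We would then have a curve running through the whole length of the strip $\overline S$ and avoiding a path that joins its two sides, which is impossible. Hence $x_p<x_P$.

\smallskip
\emph{Step 3: there is no other critical point.}
Let $p$ be as in Step 2, and choose $z_0\in\Om\cap\{x\le R_0\}$ with $u(z_0)=m$. The maximum of $u$ over the component of $\{u>u(p)\}$ containing $z_0$ is attained at a critical point where $u\ge m$. By Step 2 this point is $P$. So there is a path from $z_0$ to $P$ on which $u>u(p)$.

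Continue this path by the right half of the path $\Gamma$ associated with the \emph{vertical} axis through $P$. This half lies in $\{x\ge x_P\}$ and ends on $\{x=x_P+\pi/2k\}$. Since $R_0+1<x_p<x_P$, the resulting path contains a piece that crosses the strip $\{|x-x_p|\le\pi/2k\}$ from one side to the other. On this piece
\[
u>u(p)\cos k(x-x_p).
\]
Indeed, this is clear where $u>u(p)$. On $\Gamma$ it follows from~\eqref{gamma}, because there $0\le x-x_P<x-x_p\le\pi/2k$. We have contradicted Lemma~\ref{strip}(iii) for the vertical axis through $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{far} there is no critical point on $\{x=0\}$. Proposition~\ref{unique} gives exactly one critical point $P_N$ in $\{x>0\}$, a nondegenerate maximum point. Applied to $-u(-x,y)$ in the reflected domain, it gives exactly one critical point $Q_N$ in $\{x<0\}$, a nondegenerate minimum point. Since $R$ is arbitrary in Proposition~\ref{far}, we have $|P_N|,|Q_N|\to+\infty$.
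\end{proof}

\end{document}
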